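\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}
\sloppy

\title[Bernstein--Nikolskii constants for rational functions]
{Exact asymptotics of the Bernstein--Nikolskii constants for rational functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the best constant in the inequality
$\|f^{(k)}\|_{L^q}\le C\|f\|_{L^p}$ on the unit circle for rational
functions of degree at most $n$ with no poles in the annulus $r<|z|<1/r$.
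For $k=1$ and $p,q\ge1$, Baranov and Zarouf found its order of growth and
asked whether their upper bound is asymptotically exact. We find the exact
asymptotics as $n\to\infty$ for all $k$ and all $0<p,q\le\infty$. It is
expressed through an extremal problem for entire functions if $p\le q$, and
through a norm of the Poisson kernel if $q<p$. The bound of Baranov and
Zarouf turns out to be asymptotically exact only if $p=q$ or
$(p,q)=(\infty,1)$. We also obtain the best constant in an inequality of
Dyakonov, and extend the limit theorem of Levin--Lubinsky and
Ganzburg--Tikhonov for polynomials to finite $q$.
\end{abstract}
\maketitle

\section{Introduction}

The purpose of this paper is to replace the known order estimates in the
Bernstein and Nikolskii inequalities for rational functions by asymptotic
equalities. At the scale set by the derivative of the associated Blaschke
product, a rational function is close to an entire function of exponential
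type. We show that inequalities for entire functions can be applied at this
scale and then added up along the circle with an arbitrarily small loss in
the constant, whatever the positions of the poles and whatever the exponents.

\subsection{Notations}

Let $\D$ be the unit disc and $\T$ the unit circle, with normalized Lebesgue
measure $m$. For $0<p\le\infty$, the symbol $\|\cdot\|_p$ denotes the
(quasi)norm of $L^p(\T,m)$ or of $L^p(\R,\frac{dx}{2\pi})$, according to the
context. Norms on intervals are also taken with respect to $\frac{dx}{2\pi}$.
We write $U\sim V$ if $U/V\to1$.

For $0\le r<1$, let $\cR_{n,r}$ be the set of rational functions of degree at
most $n$ with no poles in $\{r<|z|<1/r\}$, and put
\[
\cC^{(k)}_{n,r}(L^q,L^p)=
\sup\bigl\{\|f^{(k)}\|_q/\|f\|_p:\ f\in\cR_{n,r},\ f\ne0\bigr\},
\qquad k=0,1,2,\dots
\]
For $r>0$, using the closed annulus instead, as in \cite{BZ}, gives the same
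supremum, since the poles may be moved slightly. For $\lambda\in\D$ and
$\xi\in\T$ put
\[
b_\lambda(z)=\frac{z-\lambda}{1-\bar\lambda z},\qquad
P_\lambda(\xi)=|b_\lambda'(\xi)|=\frac{1-|\lambda|^2}{|\xi-\lambda|^2}.
\]
If $B=\prod b_{\lambda_j}$ is a finite Blaschke product, then
$|B'|=\sum P_{\lambda_j}$ on $\T$. The model space $K_{zB}=H^2\ominus zBH^2$
consists of the rational functions whose poles lie among those of $B$. Poles
are always counted with multiplicity, and $\infty$ is allowed.

With a rational function $f$ without poles on $\T$ we associate two Blaschke
products. The zeros of $B_1$ are the poles of $f$ in $\D$, and the zeros of
$B_2$ are the points $1/\bar a$, where $a$ runs over the other poles. Let
$\Lambda$ be the zero set of $B_1B_2$. For $\xi\in\T$ set
\[
\beta_j(\xi)=|B_j'(\xi)|,\qquad
\Delta(\xi)=\operatorname{dist}(\xi,\Lambda\cup\{0\})\le1 .
\]

Finally, $\cE^p[a,b]$ is the space of entire functions $g\in L^p(\R)$ such
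that $e^{-i(a+b)z/2}g(z)$ has exponential type at most $(b-a)/2$. These
functions are bounded on $\R$ and have spectrum in $[a,b]$. For
$0<p\le q\le\infty$ put
\[
E^{(k)}_{p,q}=\sup_{g\in\cE^p[0,1]}\frac{\|g^{(k)}\|_q}{\|g\|_p},\qquad
\widetilde E^{(k)}_{p,q}=\sup_{g\in\cE^p[-1,1]}\frac{\|g^{(k)}\|_q}{\|g\|_p}.
\]
Both numbers are finite by the classical Bernstein and Nikolskii
inequalities; see \cite{Go}. Throughout the paper,
\[
\alpha=k+\frac1p-\frac1q\quad\text{if }p\le q,\qquad\qquad
\frac1s=\frac1q-\frac1p\quad\text{if }q\le p .
\]

\subsection{Earlier results}

\subsubsection{Bernstein-type inequalities}

The inequality of Levin and Rusak says that
$|f'|\le(\beta_1+\beta_2)\|f\|_\infty$ on $\T$ (see \cite{BZ} for its
history). Borwein and Erd\'elyi \cite{BE} replaced the sum by
$\max(\beta_1,\beta_2)$. Our starting point is the following result of
Baranov and Zarouf \cite[Theorem 2.3]{BZ}.

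\begin{thm*}
For $1\le p,q\le\infty$,
\begin{equation}\label{BZ}
\cC^{(1)}_{n,r}(L^q,L^p)\le
\begin{cases}
\bigl(n\frac{1+r}{1-r}\bigr)^{1+\frac1p-\frac1q},& p\le q,\\[3pt]
n\bigl(\frac{1+r}{1-r}\bigr)^{1+\frac1p-\frac1q},& q\le p,
\end{cases}
\end{equation}
and the reverse inequality holds up to a factor depending only on $p,q$.
\end{thm*}

They suggested that \eqref{BZ} might be asymptotically exact as $n\to\infty$
for all $p,q$. This is clear for $p=q=\infty$ and for $(p,q)=(\infty,1)$, and
Zarouf \cite{Z} proved it for $p=q=2$. For functions in a model space and
$q\le p$, Dyakonov \cite[Theorem 11]{Dy} obtained the estimate
$\|f'\|_q\le C(p,q)\|B'\|_s\|f\|_p$ with an unspecified constant; see
\cite[Section 4.3]{BZ}.

\subsubsection{Nikolskii-type inequalities}

The order of $\cC^{(0)}_{n,r}$ for $1\le p<q$ was also found in \cite{BZ}.
Chunaev and Danchenko \cite{CD} improved the upper bound to
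\begin{equation}\label{CD}
\cC^{(0)}_{n,r}(L^q,L^p)\le
\Bigl(\Bigl\lceil\frac p2\Bigr\rceil n\frac{1+r}{1-r}+1\Bigr)^{\frac1p-\frac1q},
\qquad 0<p<q\le\infty,
\end{equation}
and showed that it is attained for $(p,q)=(2,\infty)$. For $q=\infty$,
Bergman \cite{Be} proved a related estimate in de Branges spaces, with a
factor of order $\sqrt p$ in place of $\lceil p/2\rceil$ for large $p$.

\subsubsection{Polynomials and entire functions}

For trigonometric polynomials and $q=\infty$, the normalized best constants
converge to $\widetilde E^{(k)}_{p,\infty}$. This is due to Levin and
Lubinsky \cite{LL} for $k=0$ and to Ganzburg and Tikhonov \cite{GT} for all
$k$. For $p<q<\infty$ the paper \cite{GT} gives only the lower bound for the
lower limit, and the survey \cite{Go} records that such asymptotic formulas
are known only for $q=\infty$.

\section{Main results}

The use of entire functions as a limiting model, and of band-limited
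cut-offs, comes from the polynomial theory \cite{LL,GT,Go}. Weighted
Bernstein inequalities in model spaces, without sharp constants, were proved
by Baranov \cite{Ba}. Asymptotically sharp weighted $L^p$ inequalities for
polynomials on several intervals appear in the work of Totik and Varga
\cite{TV}. The main new ingredient here is Theorem \ref{weighted}.

\subsection{Exact asymptotics of the constants}

\begin{thm}\label{main}
Let $0<p,q\le\infty$.

{\rm(i)} If $p\le q$ and $k\ge0$, then, uniformly in $r\in[0,1)$,
\[
\cC^{(k)}_{n,r}(L^q,L^p)\sim
E^{(k)}_{p,q}\Bigl(n\,\frac{1+r}{1-r}\Bigr)^{k+\frac1p-\frac1q},
\qquad n\to\infty .
\]

{\rm(ii)} If $q<p$ and $ks>1$, then, uniformly in $r\in[0,1)$,
\[
\cC^{(k)}_{n,r}(L^q,L^p)\sim\bigl(n\,\|P_r\|_{ks}\bigr)^k,\qquad n\to\infty .
\]

{\rm(iii)} If $q<p$, $k\ge1$ and $ks\le1$, then
$\cC^{(k)}_{n,r}(L^q,L^p)\sim n^k$ as $n(1-r)\to\infty$.
\end{thm}

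In the remaining case $k=0$, $q<p$, the constant is obviously $1$.

The factor $E^{(k)}_{p,q}$ does not depend on $r$, but in general no closed
form for it is known. Lemma \ref{values} gives $E^{(k)}_{p,p}=1$ and
$E^{(k)}_{2,\infty}=(2k+1)^{-1/2}$. The number $(E^{(0)}_{p,\infty})^p$ is
the Paley--Wiener point evaluation constant studied in \cite{BCOS}. It equals
$0.5409\ldots$ for $p=1$ and is less than $p/2$ for $p>2$, so (i) improves
\eqref{CD} in these cases for large $n$. Here are three consequences of the
theorem:
\begin{gather*}
\cC^{(1)}_{n,r}(L^p,L^p)\sim n\,\frac{1+r}{1-r}\qquad(0<p\le\infty),\\
\cC^{(1)}_{n,r}(L^\infty,L^2)\sim\frac1{\sqrt3}\Bigl(n\,\frac{1+r}{1-r}\Bigr)^{3/2},
\qquad
\cC^{(1)}_{n,r}(L^1,L^2)\sim n\Bigl(\frac{1+r^2}{1-r^2}\Bigr)^{1/2}.
\end{gather*}

\begin{cor}\label{answer}
Let $1\le p,q\le\infty$ and $0<r<1$. The ratio of the two sides of
\eqref{BZ} tends to $1$ as $n\to\infty$ if and only if $p=q$ or
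$(p,q)=(\infty,1)$.
\end{cor}

Indeed, for $p\le q$ the ratio tends to $E^{(1)}_{p,q}$, which is at most
$(2/3)^{1/p-1/q}$ by Lemma \ref{values}. For $q<p$ it tends to
$\|P_r\|_s/\|P_r\|_\infty^{1-1/s}$. Since $\|P_r\|_1=1$ and $P_r$ is not
constant, this is less than $1$ unless $s=1$.

\begin{rem*}
In (iii) the condition $n(1-r)\to\infty$ cannot be replaced by $n\to\infty$.
Take $k=p=1$, $q=\frac12$, $f(z)=(1-\rho z^n)^{-1}$ and $r=\rho^{1/n}$. Then
$\|f'\|_{1/2}/\|f\|_1=n\rho\|(1-\rho z)^{-1}\|_1$, which exceeds $2n$ if
$\rho$ is fixed close to $1$.
\end{rem*}

\subsection{The best constant in Dyakonov's inequality}

For the first derivative and $1\le q\le p$, the asymptotic value is an upper
bound for every $n$.

\begin{thm}\label{dyak}
Let $1\le q\le p\le\infty$. Every rational function $f$ without poles on $\T$
satisfies $\|f'\|_q\le\|\beta_1+\beta_2\|_s\|f\|_p$. Consequently,
\[
\cC^{(1)}_{n,r}(L^q,L^p)\le n\|P_r\|_s,\qquad n\ge1 .
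\]
\end{thm}

By Theorem \ref{main}, neither inequality holds with an additional factor
smaller than $1$.

\subsection{A weighted inequality for arbitrary poles}

The upper bounds in Theorem \ref{main} come from the following statement, in
which the poles are unrestricted.

\begin{thm}\label{weighted}
Let $0<p\le q\le\infty$, $k\ge0$ and $\varepsilon>0$. There is
$A=A(p,q,k,\varepsilon)$ such that every rational function $f$ without poles
on $\T$ satisfies
\begin{align}
\biggl\|\frac{f^{(k)}}{(\beta_1+\beta_2+A/\Delta)^\alpha}\biggr\|_q
&\le(1+\varepsilon)E^{(k)}_{p,q}\|f\|_p,\label{w1}\\
\biggl\|\frac{f^{(k)}}{(\max(\beta_1,\beta_2)+A/\Delta)^\alpha}\biggr\|_q
&\le(1+\varepsilon)\widetilde E^{(k)}_{p,q}\|f\|_p.\label{w2}
\end{align}
The same holds if $f^{(k)}$ is replaced by the $k$-th derivative of
$x\mapsto f(e^{ix})$.
\end{thm}

Since $\widetilde E^{(k)}_{p,p}=1$, inequality \eqref{w2} contains an
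asymptotic $L^p$ form of the Borwein--Erd\'elyi inequality for every $p>0$,
with the maximum retained.

\subsection{Prescribed poles and polynomials}

The asymptotics can also be found for individual model spaces. Let
$\cC^{(k)}_B(L^q,L^p)$ be the supremum of $\|f^{(k)}\|_q/\|f\|_p$ over
$f\in K_{zB}$, $f\ne0$.

\begin{thm}\label{prescribed}
Let $\Theta_n$ be a Blaschke product of degree $n$ with zeros in
$\{|z|\le r_n\}$, $r_n<1$.

{\rm(i)} If $0<p\le q\le\infty$, $k\ge0$ and
$(1-r_n)\|\Theta_n'\|_\infty\to\infty$, then
$\cC^{(k)}_{\Theta_n}(L^q,L^p)\sim E^{(k)}_{p,q}\|\Theta_n'\|_\infty^\alpha$.

{\rm(ii)} If $0<q<p\le\infty$, $k\ge1$ and $\sup r_n<1$, then
$\cC^{(k)}_{\Theta_n}(L^q,L^p)\sim\|\Theta_n'\|_{ks}^k$.
\end{thm}

Finally, we remove the restriction $q=\infty$ from the theorem of
\cite{LL,GT}.

\begin{cor}\label{trig}
Let $0<p\le q\le\infty$ and $k\ge0$. The supremum of
$\|T^{(k)}\|_q/\|T\|_p$ over nonzero trigonometric polynomials $T$ of order at
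most $n$ is asymptotic to $\widetilde E^{(k)}_{p,q}n^\alpha$.
\end{cor}

\section{Local estimates for entire and rational functions}

\subsection{Preliminaries}

In this section $0<p\le q\le\infty$. To treat all exponents together we use
the elementary inequality
\begin{equation}\label{tri}
\|u+v\|_p\le(1+\gamma)\|u\|_p+C(p,\gamma)\|v\|_p,\qquad\gamma>0 .
\end{equation}
Put $\chi(z)=\int_0^1e^{itz}\,dt=(e^{iz}-1)/(iz)$. On $\R$ we have
$|\chi(x)|\le\min(1,2/|x|)$.

We need three classical facts.
\begin{enumerate}
\item If $g\in\cE^p[-1,1]$, then $\|g'\|_p\le\|g\|_p$. For $p<1$ this is due
to Rahman and Schmeisser \cite{RS}.
\item (Akhiezer; see \cite[Section 7.5]{Bo}.) An entire function of
exponential type at most $1$ that is bounded and nonnegative on $\R$, and not
identically zero, equals $|\varphi|^2$ on $\R$, where $\varphi$ is entire, has
type at most $1/2$, and has no zeros in the open lower half-plane.
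\item (B.\,Ya.~Levin; see \cite[Section 11.7]{Bo}.) Let $\omega$ be entire of
exponential type exactly $1$, with no zeros in the open lower half-plane, and
let its indicator satisfy $h_\omega(-\pi/2)\ge h_\omega(\pi/2)$. If $g$ has
type at most $1$ and $|g|\le|\omega|$ on $\R$, then
$|g^{(k)}|\le|\omega^{(k)}|$ on $\R$ for all $k$.
\end{enumerate}

\begin{lem}\label{values}
We have $E^{(k)}_{p,p}=\widetilde E^{(k)}_{p,p}=1$ and
$E^{(k)}_{2,\infty}=(2k+1)^{-1/2}$. If $1\le p<q$, then
$E^{(1)}_{p,q}\le(2/3)^{1/p-1/q}$.
\end{lem}

\begin{proof}
The first assertion follows from fact (1) and the test functions
$e^{i(1-N\delta)x}\chi(\delta x)^N$, where $Np>1$ and $\delta\to0$.

For $1\le p\le2$ write $g\in\cE^p[0,1]$ as $\int_0^1v(t)e^{itx}\,dt$. The
H\"older and Hausdorff--Young inequalities give
$\|g^{(k)}\|_\infty\le(kp+1)^{-1/p}\|g\|_p$. For $p=2$ equality holds when
$v(t)=t^k$.

For $2\le p<\infty$ we have $g'=\frac{i}{2\pi}\,g*\chi^2$, because
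$\chi(x)^2=\int_0^2(1-|t-1|)e^{itx}\,dt$. Since $\|\chi^2\|_1=1$ and
$\|\chi^2\|_2^2=2/3$, we get $\|\chi^2\|_{p'}\le(2/3)^{1/p}$. Hence
$\|g'\|_\infty\le(2/3)^{1/p}\|g\|_p$ for all $1\le p<\infty$. It remains to
use $\|g'\|_q\le\|g'\|_p^{p/q}\|g'\|_\infty^{1-p/q}$ and fact (1).
\end{proof}

From now on, $(\nu,\mathsf E)$ denotes either of the two pairs
\[
\nu(a,b)=a+b,\quad\mathsf E=E^{(k)}_{p,q};\qquad\qquad
\nu(a,b)=\max(a,b),\quad\mathsf E=\widetilde E^{(k)}_{p,q}.
\]

\begin{lem}\label{spec}
If $a,b>0$ and $g\in\cE^p[-a,b]$, then
$\|g^{(k)}\|_q\le\mathsf E\,\nu(a,b)^\alpha\|g\|_p$.
\end{lem}

\begin{proof}
By dilation we may assume $\nu(a,b)=1$. For the second pair there is nothing
to prove, so let $a+b=1$ and $g\ne0$. Apply fact (2) to
$g(z)\overline{g(\bar z)}$, and let $t_0\le1/2$ be the right endpoint of the
spectrum of $\varphi$. The function $\omega(z)=e^{i(1-t_0)z}\varphi(z)$
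belongs to $\cE^p[0,1]$, and $|\omega|=|g|$ on $\R$. It has no zeros in the
lower half-plane, and $h_\omega(-\pi/2)=1>0\ge h_\omega(\pi/2)$. By fact (3),
$\|g^{(k)}\|_q\le\|\omega^{(k)}\|_q\le E^{(k)}_{p,q}\|g\|_p$.
\end{proof}

\subsection{An inequality on a long interval}

Write $y_\pm=\max(\pm y,0)$. For $0<R\le\infty$, let $\cH_R$ be the set of
functions $H$ holomorphic in $\{|z|<R\}$ that satisfy there
\[
|H(z)|\le(1+|z|)^{2/p}e^{ay_++by_-},\qquad z=x+iy,
\]
for some $a,b\ge0$ with $\nu(a,b)\le1$.

\begin{lem}\label{local}
For every $\eta\in(0,1)$ there are $L\ge1$ and a finite $R>2L$ such that,
with $L_1=(1+\eta)L$,
\begin{equation}\label{loc}
\|H^{(k)}\|_{L^q(-L,L)}\le(1+\eta)\,\mathsf E\,\|H\|_{L^p(-L_1,L_1)}+\eta,
\qquad H\in\cH_R .
\end{equation}
\end{lem}

\begin{proof}
First let $H\in\cH_\infty$. Fix $\delta>0$ with $(1+2\delta)^\alpha<1+\eta$,
and a Schwartz function $\psi\ge0$ with spectrum in $[-\delta,\delta]$ and
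$\int\psi(x)\,dx=1$. Put
\[
\phi(z)=\int_{|t|\le(1+\eta/2)L}\psi(z-t)\,dt,\qquad g=\phi H .
\]
Then $0\le\phi\le1$ on $\R$. For every $N$, with constants independent of
$L\geq1$,
\[
|1-\phi(x)|+\sum_{j=1}^k|\phi^{(j)}(x)|\le C_NL^{-N}\quad(|x|\le L),\qquad
\phi(x)\le C_N|x|^{-N}\quad(|x|\ge L_1).
\]
Cauchy's estimates give $|H^{(j)}(x)|\le C_j(1+|x|)^{2/p}$ on $\R$. Therefore
\[
\|g^{(k)}-H^{(k)}\|_{L^q(-L,L)}\to0,\qquad\|g\|_{L^p(\{|x|\ge L_1\})}\to0
\]
as $L\to\infty$, uniformly in $H\in\cH_\infty$. Also
$g\in\cE^p[-a-\delta,b+\delta]$, so Lemma \ref{spec} gives
$\|g^{(k)}\|_q\le(1+2\delta)^\alpha\mathsf E\|g\|_p$. Using \eqref{tri} with
small $\gamma$, we find $L$ such that \eqref{loc} holds on $\cH_\infty$ with
the last term $\eta$ replaced by $\eta/2$.

Fix this $L$. Suppose that \eqref{loc} fails for some $H_j\in\cH_{R_j}$ with
$R_j\to\infty$. By Montel's theorem we may pass to a subsequence along which
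the pairs $(a_j,b_j)$ converge and $H_j\to H\in\cH_\infty$ locally uniformly.
For this $H$ the left-hand side of \eqref{loc} is at least the right-hand
side, which contradicts the previous paragraph.
\end{proof}

\subsection{Rescaling a rational function}

Let $f\ne0$ be rational without poles on $\T$, and let $F(z)=f(e^{iz})$. We
regard $\beta_j$ and $\Delta$ as $2\pi$-periodic functions on $\R$, and put
\[
w=\nu(\beta_1,\beta_2)+A/\Delta .
\]
Let $\mathcal M$ be the centered Hardy--Littlewood maximal operator. Define
$f^*=C_p(\mathcal M|F|^{p/2})^{2/p}$ if $p<\infty$, and $f^*=C_p\|f\|_\infty$
if $p=\infty$, where $C_p$ is chosen in the next lemma. The maximal theorem
in $L^2(\T)$ gives
\begin{equation}\label{max}
\|f^*\|_p\le C_p'\|f\|_p .
\end{equation}

\begin{lem}\label{rescale}
There is $C_p$, depending only on $p$, with the following property. For each
finite $R$ there is $A_0(R)$ such that, for $A\ge A_0(R)$, $x_0\in\R$ and
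$w_0=w(x_0)$, the function
\[
H(z)=F(x_0+z/w_0)/f^*(x_0)
\]
belongs to $\cH_R$. Moreover, with $\theta=(R+1)/A$,
\begin{equation}\label{slow}
(1+\theta)^{-2}\le w(x)/w_0\le(1-\theta)^{-2}\qquad\text{for }|x-x_0|\le R/w_0 .
\end{equation}
\end{lem}

\begin{proof}
Take $A$ so large that $\theta\le1/2$ and $((1-\theta)^{-2}-1)(R+1)\le1$. Put
$\xi=e^{ix_0}$, $a=\beta_1(x_0)/w_0$ and $b=\beta_2(x_0)/w_0$, so that
$\nu(a,b)\le1$.

Let $z=x+iy$ with $|z|<R+1$ and $y\ge0$, and let $\zeta=e^{i(x_0+z/w_0)}$.
Then $|\zeta-\xi|\le|z|/w_0\le\theta\Delta(\xi)$. Hence
\[
(1-\theta)|\xi-\lambda|\le|\zeta-\lambda|\le(1+\theta)|\xi-\lambda|,
\qquad\lambda\in\Lambda\cup\{0\}.
\]
For $y=0$ this gives \eqref{slow}. Next, $1-|\zeta|^2\le2y/w_0$, so for
$\lambda\in\Lambda$
\[
\log\frac1{|b_\lambda(\zeta)|}
=\frac12\log\Bigl(1+\frac{(1-|\lambda|^2)(1-|\zeta|^2)}{|\zeta-\lambda|^2}\Bigr)
\le\frac{y\,P_\lambda(\xi)}{(1-\theta)^2w_0}.
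\]
Summing over the zeros gives $|B_1(\zeta)|^{-1}\le e^{1+ay}$ and
$|B_2(1/\bar\zeta)|=|B_2(\zeta)|^{-1}\le e^{1+by}$. In particular,
$F(x_0+z/w_0)$ has no poles in $\{|z|<R+1\}$.

The functions $(fB_1)(e^{iz})$ and $(f/B_2)(e^{iz})$ are bounded and
holomorphic in the upper and lower half-planes respectively, and both have
modulus $|F|$ on $\R$. If $p=\infty$, the maximum principle finishes the
proof.

If $p<\infty$, the moduli of these functions raised to the power $p/2$ are
majorized by the Poisson integral of $|F|^{p/2}$. The Poisson kernel at
$x_0+z/w_0$ has a majorant that is symmetric decreasing about $x_0$ and has
integral at most $1+|x|/|y|$. Thus, for $|z|<R+1$ and $y\ne0$,
\[
|F(x_0+z/w_0)|\le e^{1+ay_++by_-}\Bigl(1+\frac{|x|}{|y|}\Bigr)^{2/p}
\bigl(\mathcal M|F|^{p/2}(x_0)\bigr)^{2/p}.
\]
To remove the singularity at $y=0$, let $|z|<R$ and apply the sub-mean value
inequality to $\log|F(x_0+\cdot/w_0)|$ on the disc of radius $1$ about $z$.
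At a point $x'+iy'$ of this disc,
\[
\log\Bigl(1+\frac{|x'|}{|y'|}\Bigr)\le\log(2+|x|)+\log^+\frac1{|y'|},\qquad
ay'_++by'_-\le ay_++by_-+1 .
\]
The mean of $\log^+(1/|y'|)$ over the disc is bounded by an absolute
constant. Hence $H\in\cH_R$ for a suitable $C_p$.
\end{proof}

\section{Proofs of the upper bounds}

\subsection{Proof of Theorem \ref{weighted}}

We keep the notation of the previous section and put $u=w^{-\alpha}F^{(k)}$.
Fix $\eta\in(0,1/2)$, and take $L$ and $R$ from Lemma \ref{local}. All lower
bounds imposed on $A$ below depend only on $p,q,k,\eta$.

\smallskip
\textbf{Step 1. The estimate on one interval.}
Let $\tau(x)=\int_0^xw(t)\,dt$ and
\[
I(x_0)=\{x:|\tau(x)-\tau(x_0)|\le(1-\eta)L\},\quad
I^*(x_0)=\{x:|\tau(x)-\tau(x_0)|\le(1+2\eta)L\}.
\]
For large $A$, \eqref{slow} shows that
\[
I(x_0)\subset\{|x-x_0|\le L/w_0\},\qquad\{|x-x_0|\le L_1/w_0\}\subset I^*(x_0),
\]
and that $w^{-\alpha}\le(1+\eta)w_0^{-\alpha}$ on $I(x_0)$. Apply \eqref{loc}
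to the function $H$ of Lemma \ref{rescale} and change variables. Since
$k-1/q-\alpha=-1/p$, we obtain
\begin{equation}\label{one}
\|u\|_{L^q(I(x_0))}\le(1+\eta)^2\,\mathsf E\,\|F\|_{L^p(I^*(x_0))}
+2\eta f^*(x_0)w(x_0)^{-1/p}.
\end{equation}
If $p=q=\infty$, this already gives
$\|u\|_\infty\le((1+\eta)^2\mathsf E+2C_p\eta)\|f\|_\infty$.

\smallskip
\textbf{Step 2. Summation.}
Let $p<\infty$. For $X,Y\ge0$ we have
$(X+Y)^p\le(1+\sqrt\eta)^pX^p+(1+1/\sqrt\eta)^pY^p$. So \eqref{one} gives
\begin{equation}\label{onep}
\|u\|^p_{L^q(I(x))}\le(1+\sqrt\eta)^{3p}\mathsf E^p\|F\|^p_{L^p(I^*(x))}
+(4\sqrt\eta)^p\frac{f^*(x)^p}{w(x)} .
\end{equation}
Let $\ell=\tau(2\pi)\ge2\pi A$ and $J=\lceil\ell/(2(1-\eta)L)\rceil$. For
every $t$, the intervals $I(\tau^{-1}(t+j\ell/J))$, $0\le j<J$, cover a full
period. Since $p\le q$,
\[
\|u\|^p_{L^q(0,2\pi)}\le\sum_{j=0}^{J-1}\|u\|^p_{L^q(I(\tau^{-1}(t+j\ell/J)))}.
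\]
Averaging over $t\in[0,\ell/J]$ yields
\[
\|u\|^p_{L^q(0,2\pi)}\le\frac J\ell\int_0^{2\pi}\|u\|^p_{L^q(I(x))}\,w(x)\,dx .
\]
The relation $x'\in I^*(x)$ is symmetric, so Fubini's theorem and periodicity
give
\[
\int_0^{2\pi}\|F\|^p_{L^p(I^*(x))}\,w(x)\,dx=2(1+2\eta)L\,\|f\|_p^p .
\]
For $A\ge L/\eta$ we have
$J/\ell\le\frac1{2L}\bigl(\frac1{1-\eta}+\eta\bigr)$. Combining these facts
with \eqref{onep} and \eqref{max}, we get
\[
\|u\|^p_{L^q(0,2\pi)}\le\Bigl(\frac1{1-\eta}+\eta\Bigr)
\Bigl((1+2\eta)(1+\sqrt\eta)^{3p}\mathsf E^p+\pi(4C_p'\sqrt\eta)^p\Bigr)\|f\|_p^p .
\]
As $\eta\to0$ the coefficient tends to $\mathsf E^p$. This proves the theorem
for $F^{(k)}$ and all sufficiently large $A$.

\smallskip
\textbf{Step 3. The derivative with respect to $z$.}
We have $e^{ikx}f^{(k)}(e^{ix})=\sum_{j\le k}c_jF^{(j)}(x)$, where the $c_j$
depend only on $j,k$ and $|c_k|=1$. Since $w\ge A$, the result already proved
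for derivatives of order $j<k$ shows that
$\|w^{-\alpha}F^{(j)}\|_{L^q(0,2\pi)}\le CA^{-1}\|f\|_p$ for large $A$. Now
use \eqref{tri} and increase $A$. \qed

\subsection{Upper bounds in Theorems \ref{main} and \ref{prescribed} and in
Corollary \ref{trig}}

Fix $\varepsilon>0$ and let $w=\beta_1+\beta_2+A/\Delta$. By \eqref{w1},
\begin{equation}\label{up1}
\|f^{(k)}\|_q\le(1+\varepsilon)E^{(k)}_{p,q}\|w\|_\infty^\alpha\|f\|_p,
\qquad p\le q .
\end{equation}
If $q<p$ and $k\ge1$, we take $A=A(p,p,k,\varepsilon)$ and use H\"older's
inequality and $E^{(k)}_{p,p}=1$:
\begin{equation}\label{up2}
\|f^{(k)}\|_q\le\|w^k\|_s\|w^{-k}f^{(k)}\|_p
\le(1+\varepsilon)\|w\|_{ks}^k\|f\|_p .
\end{equation}
It remains to estimate $w$ and then let $\varepsilon\to0$.

\smallskip
\textbf{The class $\cR_{n,r}$.}
Here $\Delta\ge1-r$, so $\|w\|_\infty\le(n+A)\frac{1+r}{1-r}$. This gives the
upper bound in Theorem \ref{main}(i). If $ks\le1$, then
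$\|w\|_{ks}\le\|w\|_1\le n+A/(1-r)$, which gives the upper bound in (iii).

The semigroup property of the Poisson kernel and Young's inequality show that
\begin{equation}\label{poisson}
\|P_\lambda\|_\sigma\le\|P_r\|_\sigma,\qquad|\lambda|\le r,\quad1\le\sigma\le\infty .
\end{equation}
Now let $\sigma=ks>1$. We have $P_r(e^{ix})\ge\frac1{4(1-r)}$ for
$|x|\le1-r$. Therefore
\[
\int_\T\frac{dm}{\Delta^\sigma}
\le\sum_{\lambda\in\Lambda\cup\{0\}}\int_\T\frac{dm(\xi)}{|\xi-\lambda|^\sigma}
\le C_\sigma(n+1)(1-r)^{1-\sigma}\le C'_\sigma\,n\,\|P_r\|_\sigma^\sigma .
\]
Thus $\|w\|_\sigma\le(n+C''_\sigma An^{1/\sigma})\|P_r\|_\sigma$. This gives
the upper bound in (ii), uniformly in $r$.

\smallskip
\textbf{Prescribed poles.}
If $f\in K_{z\Theta_n}$, then $w\le|\Theta_n'|+A/(1-r_n)$. In Theorem
\ref{prescribed}(i) the second term is $o(\|\Theta_n'\|_\infty)$. In part
(ii) it is $o(\min_\T|\Theta_n'|)$, because
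$|\Theta_n'|\ge n\frac{1-r_n}{1+r_n}$. Apply \eqref{up1} and \eqref{up2}.

\smallskip
\textbf{Trigonometric polynomials.}
If $T(x)=f(e^{ix})$ has order at most $n$, then $\beta_1,\beta_2\le n$ and
$\Delta=1$. So \eqref{w2}, for the derivative in $x$, gives
$\|T^{(k)}\|_q\le(1+\varepsilon)\widetilde E^{(k)}_{p,q}(n+A)^\alpha\|T\|_p$.
\qed

\subsection{Proof of Theorem \ref{dyak}}

By continuity we may assume that $f$ is finite at $\infty$. The integral
representation of $f'$ due to Li \cite[Lemma 3]{Li}, in the form given in
\cite[Lemma 3.2]{BZ}, implies
\[
|f'(\xi)|\le\int_\T K(\xi,\zeta)|f(\zeta)|\,dm(\zeta),\qquad
K(\xi,\zeta)=\sum_{j=1}^2\Bigl|\frac{B_j(\xi)-B_j(\zeta)}{\xi-\zeta}\Bigr|^2 .
\]
The kernel is symmetric. By the formula for the norm of a reproducing kernel
\cite[(4.1)]{BZ}, we have $\int K(\xi,\zeta)\,dm(\zeta)=\beta(\xi)$, where
$\beta=\beta_1+\beta_2$.

If $s=1$, that is, $(p,q)=(\infty,1)$, it suffices to integrate in $\xi$.
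Otherwise let $t=s'<\infty$, so that $t/p+t/q'=1$. Let $\|f\|_p=\|v\|_{q'}=1$.
By the inequality between the arithmetic and geometric means,
\[
|f(\zeta)v(\xi)|\le\frac tp|f(\zeta)|^{p/t}+\frac t{q'}|v(\xi)|^{q'/t},
\]
where a term with coefficient zero is omitted. Integrate against $K$ and use
its symmetry:
\[
\int_\T|f'v|\,dm\le
\int_\T\beta\Bigl(\frac tp|f|^{p/t}+\frac t{q'}|v|^{q'/t}\Bigr)dm\le\|\beta\|_s .
\]
The last step is H\"older's inequality, since the expression in parentheses
has $L^t$ norm at most $1$. Taking the supremum over $v$ proves the first
assertion. The second follows from \eqref{poisson}. \qed

\section{Proofs of the lower bounds}

The function $z^n$ gives the lower bound in Theorem \ref{main}(iii). We now
construct test functions for the other cases.

\subsection{The case $p\le q$}

It is enough to prove the lower bound in Theorem \ref{prescribed}(i). Indeed,
for an arbitrary sequence $r_n\in[0,1)$, the products $\Theta_n=b_{r_n}^n$
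satisfy $K_{z\Theta_n}\subset\cR_{n,r_n}$ and
$\|\Theta_n'\|_\infty=n\frac{1+r_n}{1-r_n}$. The lower bound in Theorem
\ref{main}(i) then follows, uniformly in $r$.

\smallskip
\textbf{Step 1. Partial products.}
Write $M=\|\Theta_n'\|_\infty$. After a rotation, $|\Theta_n'(1)|=M$.
Normalize each Blaschke factor to equal $1$ at the point $1$, and order the
factors. For $0\le t\le1$, let $\Theta^{[t]}$ be the longest initial partial
product whose derivative at $1$ is at most $tM$. Each factor contributes
$P_\lambda(1)\le2/(1-r_n)=o(M)$ to this derivative. Hence
$(\Theta^{[t]})'(1)=(t+o(1))M$, uniformly in $t$.

For $|\zeta-1|=O(1/M)=o(1-r_n)$ we have, uniformly in $|\lambda|\le r_n$,
\[
\frac{\zeta b_\lambda'(\zeta)}{b_\lambda(\zeta)}
=\frac{(1-|\lambda|^2)\zeta}{(\zeta-\lambda)(1-\bar\lambda\zeta)}
=(1+o(1))P_\lambda(1).
\]
Summing and integrating, we obtain
\begin{equation}\label{exp}
\Theta^{[t]}(e^{iz/M})\to e^{itz},
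\end{equation}
uniformly in $t\in[0,1]$ and locally uniformly in $z\in\mathbb C$.

\smallskip
\textbf{Step 2. The test functions.}
Let $h\in\cE^p[0,1]$, $h\ne0$. Fix an integer $N\ge1$ with $Np>1$ and a
number $0<\delta<1/(N+2)$, and put $\kappa=1-(N+2)\delta$. The function
$h(\kappa z)\chi(\delta z)^2$ is integrable on $\R$ and has spectrum in
$[0,1-N\delta]$. It therefore equals $\int_0^{1-N\delta}v(t)e^{itz}\,dt$ for
some continuous $v$. Put
$S_j=\Theta^{[1-(j-1)\delta]}/\Theta^{[1-j\delta]}$ and
\[
f_n(\zeta)=\biggl(\int_0^{1-N\delta}v(t)\,\Theta^{[t]}(\zeta)\,dt\biggr)
\prod_{j=1}^N\frac{1-S_j(\zeta)}{\delta M(1-\zeta)} .
\]
The integral is a finite linear combination of divisors of
$\Theta^{[1-N\delta]}$. Since $\Theta^{[1-N\delta]}S_1\cdots S_N=\Theta_n$
and $S_j(1)=1$, we have $f_n\in K_{z\Theta_n}$. By \eqref{exp},
\[
f_n(e^{iz/M})\to g_\delta(z):=h(\kappa z)\chi(\delta z)^{N+2}
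\]
locally uniformly in $\mathbb C$. Since $M\to\infty$, it follows that
$M^{-k}|f_n^{(k)}(e^{ix/M})|\to|g_\delta^{(k)}(x)|$ for real $x$.

\smallskip
\textbf{Step 3. The norms.}
On $\T$ we have $|S_j'|\le M$. So, for real $|x|\le\pi M$,
\[
|1-S_j(e^{ix/M})|\le\min(2,|x|),\qquad M|1-e^{ix/M}|\ge\frac2\pi|x| .
\]
Hence $|f_n(e^{ix/M})|\le C(1+|x|)^{-N}$ on this interval, with $C$
independent of $n$. Dominated convergence (uniform convergence if $p=\infty$)
and Fatou's lemma give
\[
M^{1/p}\|f_n\|_p\to\|g_\delta\|_p,\qquad
\liminf_{n\to\infty}M^{1/q-k}\|f_n^{(k)}\|_q\ge\|g_\delta^{(k)}\|_q .
\]
Thus
$\liminf M^{-\alpha}\cC^{(k)}_{\Theta_n}(L^q,L^p)\ge
\|g_\delta^{(k)}\|_q/\|g_\delta\|_p$.
We have $\|g_\delta\|_p\le\kappa^{-1/p}\|h\|_p$, and
$g_\delta^{(k)}\to h^{(k)}$ pointwise as $\delta\to0$. By Fatou's lemma
again, the lower limit is at least $\|h^{(k)}\|_q/\|h\|_p$. It remains to
take the supremum over $h$. \qed

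\smallskip
The lower bound in Corollary \ref{trig} is known \cite{GT}. It also follows
from the same construction with the Blaschke products $z^{2n}$, by
multiplying the test functions by $e^{-inx}$.

\subsection{The lower bound in Theorem \ref{main}(ii)}

By passing to subsequences, it suffices to treat sequences
$r=r_n\to r_0\in[0,1]$. We use the variable $\zeta=b_r(z)$ and write
$\rho_r=|1+r\zeta|$. Then
\[
dm(z)=\frac{1-r^2}{\rho_r^2}\,dm(\zeta),\qquad
P_r(z)=\frac{\rho_r^2}{1-r^2},\qquad
\frac d{dz}=\frac{(1+r\zeta)^2}{1-r^2}\,\frac d{d\zeta}.
\]
With $\gamma=2k-2/s>0$, this gives
\begin{equation}\label{Pr}
\|P_r\|_{ks}^k=(1-r^2)^{1/s-k}\|\rho_r^\gamma\|_s .
\end{equation}

Fix a polynomial $Q\ne0$ and an integer $N\ge2/p$, with $N=0$ if $p=\infty$.
For large $n$ define $f_n\in\cR_{n,r}$ by
\[
f_n(z)=\zeta^{\,n-N-\deg Q}(1+r\zeta)^NQ(\zeta),
\]
and put $V_r=\rho_r^{N-2/p}|Q|$. Then $\|f_n\|_p=(1-r^2)^{1/p}\|V_r\|_p$.
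Moreover, uniformly in $\zeta\in\T$ and $r\in[0,1)$,
\[
n^{-k}(1-r^2)^k|f_n^{(k)}(z)|=\rho_r^{2k+N}|Q(\zeta)|+O(1/n).
\]
Since $2k+N-2/q=\gamma+N-2/p$, Fatou's lemma gives
\[
\liminf_{n\to\infty}\,n^{-k}(1-r^2)^{k-1/q}\|f_n^{(k)}\|_q
\ge\|\rho_{r_0}^\gamma V_{r_0}\|_q .
\]
Also $V_r\to V_{r_0}$ and $\rho_r^\gamma\to\rho_{r_0}^\gamma$ uniformly. By
\eqref{Pr},
\begin{equation}\label{low}
\liminf_{n\to\infty}\frac{\cC^{(k)}_{n,r}(L^q,L^p)}{(n\|P_r\|_{ks})^k}\ge
\frac{\|\rho_{r_0}^\gamma V_{r_0}\|_q}{\|\rho_{r_0}^\gamma\|_s\|V_{r_0}\|_p}.
\end{equation}

If $p=\infty$, take $Q=1$; the right-hand side is then $1$. Let $p<\infty$.
On $\T$, the moduli of polynomials are exactly the moduli of trigonometric
polynomials. So $V_{r_0}$ can approximate uniformly any nonnegative
continuous function that vanishes near $-1$. In particular, it can
approximate $\rho_{r_0}^{\gamma s/p}$ in $L^p$. For this function H\"older's
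inequality is an equality, so the right-hand side of \eqref{low} can be made
arbitrarily close to $1$. \qed

\subsection{The lower bound in Theorem \ref{prescribed}(ii)}

The functions $z\Theta_n'/(n\Theta_n)$ are holomorphic and uniformly bounded
in a fixed annulus around $\T$. Passing to a subsequence, we may assume that
$|\Theta_n'|/n$ converges uniformly on $\T$ to a positive continuous function
$\beta$. By Cauchy's estimates,
$n^{-j}\Theta_n^{(j)}/\Theta_n=(\Theta_n'/(n\Theta_n))^j+O(1/n)$ on $\T$ for
each $j$.

Fix a polynomial $Q\ne0$, and let $f_n$ be $\Theta_n(z)Q(1/z)$ minus its
principal part at $0$. Then $f_n\in K_{z\Theta_n}$. The principal part has
degree at most $\deg Q$, and its coefficients tend to $0$ because
$\Theta_n\to0$ uniformly on $\{|z|\le1/2\}$. Hence, with $V(\xi)=|Q(\bar\xi)|$,
\[
|f_n|\to V,\qquad n^{-k}|f_n^{(k)}|\to\beta^kV\qquad\text{uniformly on }\T .
\]
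Choose $Q$ so that $V$ is uniformly close to $\beta^{ks/p}$. Then
$\|\beta^kV\|_q/\|V\|_p$ is as close as we wish to
$\|\beta\|_{ks}^k=\lim n^{-k}\|\Theta_n'\|_{ks}^k$. \qed

\end{document}
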